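\documentclass[final]{IEEEtran}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[noadjust]{cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lb}{\lambda_{\rm b}}
\allowdisplaybreaks

\begin{document}
\title{Wireless Backhaul Networks: A Short Proof and a Sharper Form of the Capacity Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dhillon and Caire bounded the throughput of a random extended network of area $n$, with $\Psi(n)$ antennas per base station (BS) and arbitrary channel phases, by $O(\sqrt{n}\,n^{2/\alpha}\Psi(n)^{1+1/\alpha}\log n)$ when the pathloss exponent satisfies $\alpha>2(2+\log_n\Psi(n))$. This paper gives a short proof of their theorem. We bound the cut-set capacity by a sum of singular values, split that sum among the transmitting BSs by the Cauchy--Schwarz inequality, and average the result with a power-law integral. The network is not divided into strips or into near and far regions, and no series expansion is needed. The argument yields the stronger bound $O(\sqrt{n}\,\Psi(n)\log n)$ for every $\alpha>4$ and every $\Psi(n)$. An optional further step removes the logarithm, which shows that a non-vanishing rate per connection requires $\Omega(\sqrt{n})$ antennas per BS.
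\end{abstract}

\section{Introduction} \label{sec:intro}

When base stations (BSs) forward one another's traffic over the air, a growing network places a growing load on each link. Large antenna arrays can absorb this load, and a designer needs to know how large they must be. Dhillon and Caire~\cite{DhiCai} studied this question for BSs scattered at constant density over a square of area $n$, each with $\Psi(n)$ antennas. Their main converse~\cite[Theorem~1]{DhiCai} applies to every communication strategy and every choice of channel phases. It states that if the pathloss exponent satisfies $\alpha>2(2+\log_n\Psi(n))$, then with high probability the throughput obeys
\begin{align}
T(n)=O\left(\sqrt{n}\,n^{\frac{2}{\alpha}}\Psi(n)^{1+\frac{1}{\alpha}}\log n\right).
\label{eq:DC}
\end{align}
Our purpose is to prove this theorem more simply. The long hop and short hop strategies that are also analyzed in~\cite{DhiCai} are not revisited.

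\subsection{Related Work}

Cut-set bounds for extended networks all have to estimate the capacity of a large multiple-input multiple-output (MIMO) channel. L\'ev\^eque and Telatar~\cite{LevTel} treated real gains by adding mirror nodes, and Franceschetti~\cite{Fra} simplified their analysis using strips of exponentially varying width. The proof of~\eqref{eq:DC} in~\cite{DhiCai}, the only one known to us, adapts these strips to complex gains. It pools the power of all transmitters, applies Hadamard's inequality, and counts the BSs in each strip. The resulting sum is then broken into several pieces and estimated through Taylor series~\cite[Appendix~B]{DhiCai}.

Sharper bounds are known for single antenna nodes with independent random phases. \"Ozg\"ur {\em et al.}~\cite{OzgLevTse,OzgJoh} separate the receivers near the cut from the others and show that independent inputs nearly maximize the power transferred. The total gain from a node to the opposite side, which we also use, is central there. Rodolakis~\cite{Rod} averages a cut-set bound over a Poisson network using Campbell's formula and Jensen's inequality, and our Lemma~\ref{lem:S} uses the same device. His bound needs independent symmetric fading or independent inputs, and neither is available here. For arbitrary phases and single antenna nodes with a minimum separation, Xie and Kumar~\cite{XieKum} obtained linear scaling of the transport capacity when $\alpha>5$.

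Bounding capacity by amplitudes instead of powers is also an older idea. The inequality $1+\sigma^2\leq(1+\sigma)^2$ is used with the mirroring argument in~\cite{LevTel}. The closest precedent for our matrix step is due to Madan, Shah and L\'ev\^eque~\cite{MadShaLev}, who bound a single antenna cut by a sum of terms $2\log(1+\sqrt{P}|h|)$, one for each crossing link of gain $h$.\footnote{These formulas from~\cite{LevTel,MadShaLev} and the threshold from~\cite{XieKum} are quoted from memory. No proof below depends on them.} In the plane, such a sum has order $\sqrt{n}$ only for $\alpha>6$. We take one square root for each transmitting BS, which covers all $\alpha>4$ and gives a linear dependence on $\Psi(n)$.

\subsection{Novelty and Main Outcomes}

{\em Short proof.} In Section~\ref{sec:bound}, one matrix inequality eliminates the input covariance, the phases and the antennas together. What remains is a sum that depends only on the BS locations, and its first moment suffices. The strips and the series estimates of~\cite{DhiCai} have no counterpart, and no lemma of that paper is used.

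{\em Stronger bound.} The same proof removes the factor $(n^2\Psi(n))^{1/\alpha}$ from~\eqref{eq:DC}, along with the condition that ties $\Psi(n)$ to $\alpha$. Section~\ref{sec:disc} collects some refinements that the proof does not need.

\section{System Model} \label{sec:model}

We work in the model of~\cite{DhiCai}. Let $\Phi$ be a homogeneous Poisson point process (PPP) of density $\lb$ in the plane. The BSs are its $N$ points in the box $B_n=[-\frac{\sqrt{n}}{2},\frac{\sqrt{n}}{2}]\times[0,\sqrt{n})$. Each has $\Psi=\Psi(n)\geq1$ antennas and average transmit power at most $P$. Every antenna sees independent, white, circularly symmetric Gaussian noise of unit variance. Two antennas at distance $d$ are connected by the gain
\begin{align}
h=\sqrt{l(d)}\,e^{j\theta},\qquad l(d)=\min\{1,d^{-\alpha}\},
\end{align}
where $\alpha>2$. The phases are arbitrary. They may depend on the locations and may be known to all BSs.

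The arrays have bounded size, so each antenna lies within a fixed distance $\rho$ of its BS. For antennas belonging to BSs at distance $r$, we have $\max\{1,r\}\leq(1+2\rho)\max\{1,d\}$, and hence
\begin{align}
|h|^2\leq\kappa\, l(r),\qquad \kappa=(1+2\rho)^\alpha.
\label{eq:gain}
\end{align}
This is the only property of the gains that we use.

Sources are matched to destinations by a uniformly random permutation of the BSs. Traffic is uniform in the usual sense~\cite{OzgLevTse,OzgJoh}: all pairs are served at a common rate $R(n)$, and $T(n)=NR(n)$. Unequal rates are considered in Section~\ref{sec:disc}. An event holds with high probability (w.h.p.) if its probability tends to one as $n\to\infty$. For random $f$, the notation $f(n)=O(g(n))$ means that $f(n)\leq Kg(n)$ w.h.p. for a constant $K$. Constants may depend on the fixed parameters $\alpha,\lb,P,\rho$. Logarithms are natural and rates are in nats.

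Besides the cut-set bound, the proof quotes only Campbell's formula~\cite[Sec.~3.2]{Kin}: for measurable $f\geq0$,
\begin{align}
\E\sum_{u\in\Phi}f(u)=\lb\int_{\mathbb{R}^2} f(u)\,{\rm d}u.
\label{eq:campbell}
\end{align}

\section{Information Theoretic Upper Bound} \label{sec:bound}

Cut $B_n$ along the vertical axis, and let $\cL$ and $\cR$ be the sets of BSs on the left and on the right. We first record the familiar fact that a fixed share of the connections crosses the cut.

\begin{lemma} \label{lem:cross}
W.h.p., at least $N/5$ pairs have their source in $\cL$ and their destination in $\cR$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:cross}.
\end{IEEEproof}

Let $\bH$ be the channel matrix from the antennas of $\cL$ to those of $\cR$. The cut-set bound for Gaussian networks~\cite[Chs.~18--19]{ElGKim}, which is also the starting point of~\cite{DhiCai}, states that the total rate from $\cL$ to $\cR$ is at most
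\begin{align}
C_n=\max_{\substack{\bQ\succeq0\\ \Tr(\bQ_{kk})\leq P,\ k\in\cL}}\log\det\left(\bI+\bH\bQ\bH^\dag\right),
\label{eq:cutset}
\end{align}
where $\bQ_{kk}$ is the diagonal block of $\bQ$ belonging to BS $k$. By Lemma~\ref{lem:cross}, $T(n)\leq5C_n$ w.h.p.

Fix a feasible $\bQ$. Let $\bH_k$ consist of the $\Psi$ columns of $\bH$, and $\bV_k$ of the $\Psi$ rows of $\bQ^{1/2}$, that belong to BS $k$. With $\|\cdot\|_F$ denoting the Frobenius norm,
\begin{align*}
\bA:=\bH\bQ^{1/2}=\sum_{k\in\cL}\bH_k\bV_k,\quad \|\bV_k\|_F^2=\Tr(\bQ_{kk})\leq P.
\end{align*}
Take a singular value decomposition $\bA=\bU\,{\rm diag}(\sigma_m)\bW^\dag$, in which $\bU$ and $\bW$ have orthonormal columns. Then
\begin{align}
\log\det(\bI+\bH\bQ\bH^\dag)&=\sum_m\log(1+\sigma_m^2)\stackrel{(a)}{\leq}2\sum_m\sigma_m\nonumber\\
&\stackrel{(b)}{=}2\sum_{k\in\cL}\Tr\left(\bU^\dag\bH_k\bV_k\bW\right)\nonumber\\
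&\stackrel{(c)}{\leq}2\sum_{k\in\cL}\|\bH_k\|_F\|\bV_k\|_F,
\label{eq:key}
\end{align}
where $(a)$ holds because $1+\sigma^2\leq(1+\sigma)^2\leq e^{2\sigma}$ for $\sigma\geq0$, and $(b)$ because $\sum_m\sigma_m=\Tr(\bU^\dag\bA\bW)$. Step $(c)$ is the Cauchy--Schwarz inequality for $\bU^\dag\bH_k$ and $\bV_k\bW$, whose Frobenius norms are at most those of $\bH_k$ and $\bV_k$.

The matrix $\bH_k$ has $\Psi^2$ entries for each BS in $\cR$. Identifying BSs with their locations, we get from~\eqref{eq:gain} that $\|\bH_k\|_F^2\leq\kappa\Psi^2g(k)$, where $g(u)=\sum_{v\in\cR}l(|u-v|)$. Thus~\eqref{eq:key} gives
\begin{align}
C_n\leq2\sqrt{\kappa P}\,\Psi\,S_n,\qquad S_n=\sum_{k\in\cL}\sqrt{g(k)}.
\label{eq:CS}
\end{align}
A BS at distance $x$ from the cut contributes at most order $x^{1-\alpha/2}$ to $S_n$ on average. This is integrable at infinity when $\alpha>4$, which gives the next lemma.

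\begin{lemma} \label{lem:S}
For $\alpha>4$, there is a constant $\mu$ such that $\E[S_n]\leq\mu\sqrt{n}$ for all $n$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:S}.
\end{IEEEproof}

By Markov's inequality, $S_n\leq\sqrt{n}\log n$ with probability at least $1-\mu/\log n$. Combining this with~\eqref{eq:CS} and $T(n)\leq5C_n$ proves the main result.

\begin{theorem} \label{thm:main}
For $\alpha>4$, any $\Psi(n)$ and arbitrary phases,
\begin{align}
T(n)=O\left(\sqrt{n}\,\Psi(n)\log n\right).
\label{eq:main}
\end{align}
\end{theorem}

Since $\Psi(n)\geq1$, the hypothesis of~\cite{DhiCai} forces $\alpha>4$, and the extra factor $(n^2\Psi(n))^{1/\alpha}$ in~\eqref{eq:DC} is at least one. The theorem of Dhillon and Caire therefore follows in full.

\begin{cor}[{\cite[Theorem 1]{DhiCai}}] \label{cor:DC}
The bound~\eqref{eq:DC} holds whenever $\alpha>2(2+\log_n\Psi(n))$.
\end{cor}

\begin{remark}[Source of the saving]
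The proof in~\cite{DhiCai} replaces $\bQ$ by $nP\bI$, which grants the power of half the network to every transmit direction at once. Receivers as far as $(n^2\Psi)^{1/\alpha}$ from the cut then appear to have a high signal-to-noise ratio, and most of the work goes into the transition between high and low ratios. Step $(a)$ of~\eqref{eq:key} treats both regimes alike. It also produces a norm of $\bA$, which can be split among the BSs however their signals are correlated, so each BS is charged only for its own power.
\end{remark}

\section{Discussion} \label{sec:disc}

None of the following is needed for Theorem~\ref{thm:main} or Corollary~\ref{cor:DC}.

\paragraph{Removing the Logarithm}
Let $\alpha>4$. Define $\bar g\geq g$ like $g$, but summing over all points of $\Phi$ in the right half-plane. Let $Z_m$ be the sum of $\sqrt{\bar g(u)}$ over the points $u$ of $\Phi$ in $(-\infty,0)\times[m-1,m)$. Then $S_n\leq Z_1+\dots+Z_{\lceil\sqrt{n}\rceil}$, and the computation in Appendix~\ref{app:S} gives $\E[Z_1]\leq\mu$. A homogeneous PPP is mixing under translations~\cite[Ch.~12]{DalVer}, so the sequence $(Z_m)$ is stationary and ergodic. By Birkhoff's theorem its averages converge almost surely to $\E[Z_1]$. Hence $S_n\leq2\mu\sqrt{n}$ w.h.p., and
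\begin{align}
T(n)=O\left(\sqrt{n}\,\Psi(n)\right).
\label{eq:sharp}
\end{align}

\paragraph{Antenna Requirement for Scalability}
Since $N/n\to\lb$ in probability,~\eqref{eq:sharp} shows that $R(n)$ can stay bounded away from zero only if $\Psi(n)=\Omega(\sqrt{n})$, for every $\alpha>4$. This is the order used by the short hop strategy of~\cite[Theorem~3]{DhiCai}, whose rate guarantee is an average over antenna placements. The requirement implied by~\eqref{eq:DC} approaches this order only as $\alpha\to\infty$. At $\alpha=5$ it is $n^{1/12}$, up to logarithms.

\paragraph{Unequal Rates}
A cut does not constrain the pairs that it leaves on one side. Passing from $C_n$ to $T(n)$ therefore requires a fixed fraction of the traffic to cross, both here and in~\cite{DhiCai}. This is our only use of the common rate. For arbitrary rates, our bounds hold for the flow across the cut and for $N$ times the worst-case rate. They hold for the sum rate whenever a fixed fraction of it crosses the cut.

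\paragraph{Pooled Transmit Power}
The model imposes a power limit on each BS, but the proof in~\cite{DhiCai} passes through a pooled constraint. That relaxation, $\Tr(\bQ)\leq NP$, also has a short treatment. An antenna of a BS $v\in\cR$ at distance $x_v$ from the cut corresponds to a row of $\bH$ with squared norm at most $\kappa N\Psi l(x_v)$. Its diagonal entry in $\bH\bQ\bH^\dag$ is thus at most $\kappa PN^2\Psi l(x_v)$. Hadamard's inequality and $\log(1+t)\leq\alpha\log(1+t^{1/\alpha})\leq\alpha t^{1/\alpha}$ bound the log-determinant by
\begin{align}
\alpha\Psi\left(\kappa PN^2\Psi\right)^{\frac1\alpha}\sum_{v\in\cR}\min\{1,x_v^{-1}\}.
\end{align}
For $n\geq4$, the sum has mean $\lb\sqrt{n}(1+\log\frac{\sqrt{n}}{2})$. Its variance is no larger, since a Poisson sum of $f$ has variance $\lb\int f^2$~\cite[Sec.~3.2]{Kin} and here $0\leq f\leq1$. Chebyshev's inequality and $N=O(n)$ now give exactly the order in~\eqref{eq:DC}, for all $\alpha>2$ and all $\Psi(n)$.

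\section{Concluding remarks}

Inequality~\eqref{eq:key} reduces the capacity bound of Dhillon and Caire to a first moment computation and improves it by a polynomial factor. For $\alpha>4$, no cooperation scheme and no pattern of phases makes the backhaul scalable with $o(\sqrt{n})$ antennas per BS. The integral behind Lemma~\ref{lem:S} diverges for $2<\alpha\leq4$, and we do not determine the antenna requirement in that range.

\appendix

\subsection{Proof of Lemma~\ref{lem:cross}} \label{app:cross}

Let $M$ count the pairs from $\cL$ to $\cR$. Given $\Phi$, the destinations of the BSs in $\cL$ form a uniformly random set of $|\cL|$ BSs. So $M$ is hypergeometric, and $M/N$ has conditional mean $|\cL||\cR|/N^2$ and conditional variance at most $1/N$. The counts $|\cL|$ and $|\cR|$ are Poisson with mean $\lb n/2$, so this mean tends to $1/4$ and this variance to $0$, in probability. Chebyshev's inequality gives $M/N\to1/4$ in probability. (Forbidding a BS to be its own destination changes nothing, since for $N\geq2$ it conditions the permutation on an event of probability at least $1/3$.) \hfill\IEEEQED

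\subsection{Proof of Lemma~\ref{lem:S}} \label{app:S}

Let $u$ be a location in the left half $B_n^-$ of the box, at distance $x$ from the cut. Every point of $\cR$ is at distance at least $x$ from $u$, so~\eqref{eq:campbell} gives
\begin{align}
\E[g(u)]\leq2\pi\lb\int_x^\infty l(r)\,r\,{\rm d}r\leq c\min\{1,x^{2-\alpha}\},
\label{eq:Eg}
\end{align}
with $c=\pi\lb\alpha/(\alpha-2)$. Therefore
\begin{align}
\E[S_n]&\stackrel{(a)}{=}\lb\int_{B_n^-}\E\left[\sqrt{g(u)}\right]{\rm d}u\nonumber\\
&\stackrel{(b)}{\leq}\lb\sqrt{cn}\int_0^\infty\min\{1,x^{1-\frac{\alpha}{2}}\}\,{\rm d}x,
\end{align}
where $(a)$ applies~\eqref{eq:campbell} to $\cL$ conditionally on $\cR$, which is independent of $\cL$, and $(b)$ uses Jensen's inequality and~\eqref{eq:Eg}. For $\alpha>4$ the last integral equals $\frac{\alpha-2}{\alpha-4}$, so the lemma holds with $\mu=\lb\sqrt{c}\,\frac{\alpha-2}{\alpha-4}$. \hfill\IEEEQED

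\end{document}
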